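\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\qsal}{\mathcal S}
\newcommand{\qncp}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Triangulating the Permutahedron by Bruhat Chains]
{Triangulating the Permutahedron by Bruhat Chains: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a standard Coxeter element of a finite real reflection group, $W$.
We give a short, elementary and uniform proof that the maximal chains of the
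Bruhat intervals $[w,wc]$ of length $l(c)$ triangulate the permutahedron of
$W$, compatibly with its faces. From this we recover the explicit homotopy
equivalence of Brady, Delucchi and Watt between two classifying spaces for the
Artin group of $W$.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
The Artin group of a finite real reflection group $W$ has two familiar
classifying spaces. One of them, $\qsal(W)$, is due to Salvetti
(\cite{Salv94}) and is a quotient of the permutahedron. The other,
$\qncp(W)$, is due to Bessis (\cite{Bessis}) and to Brady and Watt
(\cite{BWKayPie}) and is a quotient of the order complex of the non-crossing
partition lattice of a Coxeter element $c$. Brady, Delucchi and Watt
(\cite[Theorems 7.4 and 7.5]{BDW}) showed, for $W$ irreducible and $c$
bipartite, that the saturated Bruhat chains of length $l(c)$ from $w$ to $wc$
triangulate the permutahedron, and that this triangulation defines a homotopy
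equivalence from $\qsal(W)$ to $\qncp(W)$.

\vskip .2cm
We give a shorter proof of both theorems. The main task is to find the
neighbours of a simplex, and two observations are enough for this. If a middle
element of a chain is deleted, the gap is a Bruhat interval of length two. Its
four elements are vertices of a dihedral polygon, in which the two diagonals
of the interval cross. If an end element is deleted, leaving a chain from $x$
to $y$, then the only possible new vertices, $yc^{-1}$ and $xc$, are the
images of $x$ and $y$ under \emph{one and the same reflection}. The position
of its mirror decides how many of the two occur, whether the chain lies in the
boundary, and on which side of the chain each new vertex lies. Only textbook
facts about the length function are needed. The argument applies to every
finite $W$, every standard Coxeter element and every base point, so that
induction on the rank takes care of the faces of the permutahedron.

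\vskip .2cm
The triangulation theorem in this generality is due to Defant,
Sherman-Bennett and Williams (\cite{DSBW}). They treat the simply-laced groups
using totally stable stability functions for Dynkin quivers, move the base
point by a deformation argument, and reach the other groups by folding. For
Weyl groups, Knutson, Sanchez and Sherman-Bennett (\cite{KSS}) obtain the
coarser subdivision into Bruhat interval polytopes by degenerating a Lusztig
variety. The closest work to ours is \cite{BDW}. From it we take the plan of
checking a local criterion from \cite{DRS}, with an induction through one
facet, and the definition of the map from $\qsal(W)$ to $\qncp(W)$. What is
new here is the verification. In \cite{BDW} it rests on Steinberg's ordering
of the roots, dual bases built from $(c-I)^{-1}$, equations for the supporting
hyperplanes, results from \cite{Lattices}, and a separate refactorisation
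procedure for faces of higher codimension. We use none of these. Passing from
a Bruhat interval of length two to a dihedral subgroup is a known device (see
\cite{Dyer}).

\vskip .2cm
Section~\ref{background} lists the standard facts that we quote.
Section~\ref{special} defines the simplices, for all faces of the
permutahedron at once, and section~\ref{ranktwo} gives an example. The two
observations above are proved in section~\ref{facets}. In
section~\ref{criterion} we deduce the triangulation
(Theorem~\ref{triangulation}) and the homotopy equivalence
(Theorem~\ref{htyequiv}).

\section{Background}
\label{background}
\subsection{Length and the Bruhat order}
Let $W$ be a finite reflection group, possibly reducible, acting on
$\reals^n$ with no non-zero fixed vector. Roots have unit length and
$R(\beta)$ denotes the reflection with root $\beta$. List the simple roots
$\alpha_1,\dots,\alpha_n$ in any order and put $s_i=R(\alpha_i)$ and
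$c=s_1\cdots s_n$. For $J\subseteq\{1,\dots,n\}$, let $W_J$ be the subgroup
generated by the $s_j$ with $j\in J$ and let $c_J$ be the product of these
$s_j$ in increasing order of $j$. Fix any point $v_0$ of the open fundamental
chamber, so that a root $\beta$ is positive exactly when $\beta\cdot v_0>0$.
We abbreviate $w(v_0)$ to $\bar w$. No point $\bar w$ lies on a mirror.

Let $l$ be the length function with respect to $s_1,\dots,s_n$. Write
$x\lessdot y$ if $yx^{-1}$ (equivalently, $x^{-1}y$) is a reflection and
$l(y)=l(x)+1$. These are the covering relations of the Bruhat order. We quote
four facts.
\begin{itemize}
\item[(B1)] For a positive root $\beta$, we have $l(wR(\beta))>l(w)$ if and
only if $w(\beta)$ is positive (\cite[\S5.7]{Hum90}).
\item[(B2)] If $t$ is a reflection and $l(tw)<l(w)$, then a word for $tw$ can
be obtained from any given word for $w$ by deleting one letter
(\cite[\S5.8]{Hum90}).
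\item[(B3)] If $x<y$ and $l(y)=l(x)+2$, then exactly two elements $a$ satisfy
$x\lessdot a\lessdot y$ (\cite[Lemma 2.7.3]{BjBr}).
\item[(B4)] The length function of $W_J$ is the restriction of $l$. Each coset
$wW_J$ has a unique shortest element $w^J$, and $l(w^Ju)=l(w^J)+l(u)$ for
$u\in W_J$ (\cite[\S1.10]{Hum90}). The map $w\mapsto w^J$ preserves the Bruhat
order (\cite[Proposition 2.5.1]{BjBr}), so a chain with both ends in $wW_J$
lies entirely in $wW_J$.
\end{itemize}
If $r=R(\beta)$ with $\beta$ positive, then
\begin{equation}\label{E-step}
\overline{rw}-\bar w=-2(\beta\cdot\bar w)\beta .
\end{equation}
Together with (B1), applied to $w^{-1}$, this gives
\begin{equation}\label{E-sign}
l(rw)>l(w)\quad\Longleftrightarrow\quad \beta\cdot\bar w>0
\quad\Longleftrightarrow\quad v_0\cdot\overline{rw}<v_0\cdot\bar w .
\end{equation}
The middle condition says that $\bar w$ and $v_0$ are on the same side of the
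mirror of $r$.

We also recall why $c$ fixes no non-zero vector. If $cz=z$, then
$s_1z-z=s_2\cdots s_nz-z$ lies both in $\reals\alpha_1$ and in the span of
$\alpha_2,\dots,\alpha_n$. So $z$ is fixed by $s_1$ and by $s_2\cdots s_n$,
and repeating the argument gives $z=0$. It follows that the roots of any
reflections whose product is conjugate to $c$ must span $\reals^n$. In
particular $c$ is not a product of fewer than $n$ reflections, and $l(c)=n$.

\subsection{The permutahedron}
The permutahedron, $P=P(W)$, is the convex hull of the points $\bar w$ for
$w\in W$. Its non-empty faces, among which we count $P$ itself, correspond
bijectively to the cosets $wW_J$. The face corresponding to $wW_J$ has
dimension $|J|$ and its vertices are the $\bar u$ with $u\in wW_J$
(\cite[Lemma 7.3.3]{Davis}). We say that this face $Q$ has \emph{type} $J$,
and we write $w_Q$ for the shortest element of its coset.

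By a \emph{triangulation} of a polytope we mean a geometric simplicial complex
whose union is the polytope and whose vertices are vertices of the polytope.

\subsection{The two classifying spaces}
The space $\qsal(W)$ is obtained from $P$ by gluing $Q$ to $Q'$ by the
isometry $w_{Q'}w_Q^{-1}$, whenever $Q$ and $Q'$ are faces of the same type.
It is a CW complex with one vertex. Let $e_i$ be the loop in $\qsal(W)$ given
by the edge from $v_0$ to $s_i(v_0)$.

The non-crossing partition lattice, $L$, is the poset whose maximal chains are
the sequences $(e,\,t_1,\,t_1t_2,\dots,t_1\cdots t_n)$, where
$c=t_1\cdots t_n$ is a factorisation into $n$ reflections. Define the
\emph{label} of a sequence $(u_0,\dots,u_p)$ in $W$ to be
$(u_0^{-1}u_1,u_1^{-1}u_2,\dots,u_{p-1}^{-1}u_p)$. Labels are unchanged by left
multiplication. The space $\qncp(W)$ is obtained from the order complex $|L|$
by gluing any two simplices with the same label, using the affine map which
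preserves the order of the vertices. It too is a CW complex with one vertex.
Let $f_i$ be the loop in $\qncp(W)$ with label $(s_i)$.

Call $c$ \emph{bipartite} if, for some $k$, each of the sets
$\{s_1,\dots,s_k\}$ and $\{s_{k+1},\dots,s_n\}$ consists of commuting
reflections. As in \cite{BDW}, we quote the following classical result. It is
used only in the last paragraph of the proof of Theorem~\ref{htyequiv}.

\begin{theorem}[\cite{Deligne,Salv94} for $\qsal(W)$; \cite{Bessis,BWKayPie}
for $\qncp(W)$]\label{kpione}
Let $W$ be irreducible and $c$ bipartite. Then $\qsal(W)$ and $\qncp(W)$ are
aspherical. The fundamental group of each is isomorphic to the Artin group of
$W$, with the $i$th standard generator corresponding to $e_i$ and to $f_i$,
respectively.
\end{theorem}

\section{Special simplices}
\label{special}
\begin{definition}\label{specialdef}
Let $Q$ be a face of $P$ of type $J$ and let $d=|J|$. A \textbf{special chain
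of $Q$} is a chain
\[w_0\lessdot w_1\lessdot\cdots\lessdot w_d=w_0c_J\]
in the coset $w_QW_J$. The convex hull of $\bar w_0,\dots,\bar w_d$ is a
\textbf{special simplex of $Q$}, denoted by $\langle w_0|\cdots|w_d\rangle$.
The special simplices of $P$ itself are called \textbf{special $n$-simplices}.
\end{definition}

A sequence $(w_0,\dots,w_n)$ is a special chain of $P$ exactly when the
elements $w_0^{-1}w_i$ form a maximal chain of $L$ and $l(w_i)=l(w_0)+i$ for
each $i$. So our special $n$-simplices are those of
\cite[Definition 3.2]{BDW}.

\begin{proposition}\label{independent}
The $n+1$ vertices of a special $n$-simplex are affinely independent.
\end{proposition}
\begin{proof}
Write $w_i=R(\beta_i)w_{i-1}$. Since
$R(\beta_n)\cdots R(\beta_1)=w_0cw_0^{-1}$, the roots $\beta_i$ form a basis
of $\reals^n$. By (\ref{E-step}), $\bar w_i-\bar w_{i-1}$ is a non-zero
multiple of $\beta_i$.
\end{proof}

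\begin{lemma}\label{faces}
Let $Q$ be a face of type $J$. Form $P(W_J)$ and its special simplices using
the Coxeter element $c_J$ and, as base point, the orthogonal projection $v_J$
of $v_0$ to the span of the $\alpha_j$ with $j\in J$. Then there is an isometry
from $P(W_J)$ onto $Q$ taking $u(v_J)$ to $\overline{w_Qu}$, for $u\in W_J$.
It matches the special simplices of each face of $P(W_J)$ with those of the
corresponding face of $Q$.
\end{lemma}
\begin{proof}
The point $v_J$ is in the open fundamental chamber of $W_J$, because
$\alpha_j\cdot v_J=\alpha_j\cdot v_0>0$ for $j\in J$. As $W_J$ fixes
$v_0-v_J$, the required isometry is $z\mapsto w_Q(z+v_0-v_J)$. By (B4), we
have $u\lessdot u'$ in $W_J$ if and only if $w_Qu\lessdot w_Qu'$. Finally,
$(c_J)_K=c_K$ for $K\subseteq J$.
\end{proof}

\begin{remark}
We will not need the characterisation of special $n$-simplices in
\cite[Proposition 3.6]{BDW}, but it is quickly recovered. Let
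$c=R(\theta_1)\cdots R(\theta_n)$ with the $\theta_i$ positive. Put
$w_i=w_0R(\theta_1)\cdots R(\theta_i)$ and
$\epsilon_i=R(\theta_1)\cdots R(\theta_{i-1})\theta_i$. Since
$l(w_n)\le l(w_0)+n$, this sequence is special as soon as every step increases
length. By (B1), that happens if and only if
$\epsilon_i\cdot w_0^{-1}(v_0)>0$ for all $i$. These inequalities define the
interior of the cone which is described there by its generators.
\end{remark}

\section{Rank 2 example}
\label{ranktwo}
\begin{example}
Let $W$ be of type $A_2$ and let $c=s_1s_2$. There are four special
$2$-simplices, two starting at $e$ and two starting at $s_2$
(Figure~\ref{hexagon}). Each dashed edge results from deleting the middle
element of a special chain, and the two ways of restoring such an element lie
on opposite sides of it. The thick edge, from $x=s_2$ to $y=s_1s_2$, results
from deleting an end element. The reflection $xcy^{-1}=s_2$ moves its
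endpoints in opposite directions, to $e$ and to $s_2s_1s_2$, and these are the
remaining vertices of the two triangles which contain it.
\end{example}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.4]
\coordinate (e) at (-90:1);
\coordinate (a) at (-150:1);
\coordinate (ab) at (150:1);
\coordinate (bab) at (90:1);
\coordinate (ba) at (30:1);
\coordinate (b) at (-30:1);
\draw (e)--(a)--(ab)--(bab)--(ba)--(b)--cycle;
\draw[dashed] (e)--(ab);
\draw[dashed] (b)--(bab);
\draw[very thick] (b)--(ab);
\node[below] at (e) {$e$};
\node[left] at (a) {$s_1$};
\node[left] at (ab) {$s_1s_2$};
\node[above] at (bab) {$s_2s_1s_2$};
\node[right] at (ba) {$s_2s_1$};
\node[right] at (b) {$s_2$};
\end{tikzpicture}
\end{center}
\caption{The special $2$-simplices in type $A_2$.}
\label{hexagon}
\end{figure}

\section{Facets of special $n$-simplices}
\label{facets}
In this section $n\ge1$. We begin with the facets which omit a middle vertex.

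\begin{lemma}\label{diamond}
If $x\lessdot a\lessdot y$ and $x\lessdot b\lessdot y$ with $a\ne b$, then the
segments $[\bar a,\bar b]$ and $[\bar x,\bar y]$ meet.
\end{lemma}
\begin{proof}
The element $yx^{-1}=(ya^{-1})(ax^{-1})=(yb^{-1})(bx^{-1})$ is a product of two
distinct reflections. So the orthogonal complement of its fixed space is a
plane $E$, which contains the roots of all four reflections displayed. These
reflections generate a dihedral group $D$. The orbit $D\bar x$ lies on a
circle in $\bar x+E$ and has one point in each chamber of $D$. It is therefore
the vertex set of a convex polygon in which adjacent vertices are interchanged
by a reflection, and it includes $\bar a$, $\bar b$ and $\bar y$.

Call $v_0\cdot z$ the height of a point $z$. By (\ref{E-sign}), the two ends of
any edge of the polygon have different heights, and the lower end has the
greater length. The boundary of the polygon consists of two descending paths
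from the highest vertex to the lowest, and length strictly increases along
both. Since $l(a)=l(b)$, one of $\bar a,\bar b$ lies in the interior of each
path. Hence the chord $[\bar a,\bar b]$ separates the vertices of smaller
length from those of greater length. In particular, it separates $\bar x$ from
$\bar y$ in the polygon.
\end{proof}

\begin{proposition}\label{middle}
Let $G$ be the facet of a special $n$-simplex $\langle w_0|\cdots|w_n\rangle$
which omits $\bar w_i$, where $0<i<n$. Then $G$ is a facet of exactly two
special $n$-simplices, and they lie on opposite sides of $G$.
\end{proposition}
\begin{proof}
The lengths in a special chain are consecutive, so the special $n$-simplices
with facet $G$ correspond to the elements strictly between $w_{i-1}$ and
$w_{i+1}$. By (B3) there are two of these, $a$ and $b$. Neither $\bar a$ nor
$\bar b$ is in the hyperplane spanned by $G$, by
Proposition~\ref{independent}, while $[\bar a,\bar b]$ meets $G$, by
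Lemma~\ref{diamond}.
\end{proof}

The next proposition deals simultaneously with first vertices, last vertices
and the boundary of $P$.

\begin{proposition}\label{ends}
Let $x\lessdot\cdots\lessdot y$ be a chain with $n$ elements for which
$r=xcy^{-1}$ is a reflection, and let $G$ be the convex hull of the
corresponding vertices of $P$.
\begin{itemize}
\item[(a)] If $x^{-1}y=c_J$ for some $J$ with $|J|=n-1$, then $G$ is a facet of
exactly one special $n$-simplex.
\item[(b)] Otherwise, $G$ is a facet either of no special $n$-simplex, or of
exactly two, which lie on opposite sides of $G$.
\end{itemize}
\end{proposition}
\begin{proof}
The chain can be extended to a special chain of $P$ only by adding $xc=ry$ at
the top or by adding $yc^{-1}=rx$ at the bottom. Let $\beta$ be the positive
root of $r$. We have $l(xc)\le l(x)+n=l(y)+1$ and
$l(yc^{-1})\ge l(y)-n=l(x)-1$, so (\ref{E-sign}) gives
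\[
y\lessdot ry\iff\beta\cdot\bar y>0,\qquad\qquad
rx\lessdot x\iff\beta\cdot\bar x<0 .
\]
Thus exactly one extension is special if $\bar x$ and $\bar y$ are on the same
side of the mirror of $r$. If they are on opposite sides, then both are special
or neither is. When both are, (\ref{E-step}) shows that $\overline{ry}-\bar y$
is a negative multiple of $\beta$ and $\overline{rx}-\bar x$ is a positive
multiple of $\beta$. As $\bar x,\bar y\in G$ and the new vertices are not in
the hyperplane spanned by $G$, they lie on opposite sides of it.

It remains to see when $\bar x$ and $\bar y$ are on the same side of the
mirror. Put $u=x^{-1}y$ and $t=x^{-1}rx$, so that $tu=c$. Applying $x^{-1}$,
the condition is that $v_0$ and $\bar u$ are on the same side of the mirror of
$t$. By (\ref{E-sign}), this means that $l(u)<l(c)$. Since $u=tc$, it follows
from (B2) that this holds if and only if $u=c_J$ for some $J$ with $|J|=n-1$.
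\end{proof}

\begin{corollary}\label{incidence}
\begin{itemize}
\item[(a)] Each special simplex of a facet of $P$ is a facet of exactly one
special $n$-simplex.
\item[(b)] Every other facet of a special $n$-simplex is a facet of exactly two
special $n$-simplices, and they lie on opposite sides of it.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Here the chain runs from some $x$ to $y=xc_J$, where $J$ omits one index
$j$. As $cc_J^{-1}=s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1$ is a reflection, so
is $xcy^{-1}$, and Proposition~\ref{ends}(a) applies.

(b) By Proposition~\ref{middle}, we may assume that the facet comes from
deleting an end of a special chain, leaving $x\lessdot\cdots\lessdot y$. Then
$y\lessdot xc$ or $yc^{-1}\lessdot x$, and in either case $xcy^{-1}$ is a
reflection. If $x^{-1}y=c_J$ with $|J|=n-1$, then the chain lies in $xW_J$, by
(B4), and so is a special chain of a facet of $P$. This case is excluded, so
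Proposition~\ref{ends}(b) applies.
\end{proof}

\section{The triangulation and the homotopy equivalence}
\label{criterion}
The following general criterion is the one used in \cite{BDW}, where it is
quoted from \cite[\S4.5]{DRS}. We include a proof for completeness.

\begin{lemma}\label{local}
Let $P$ be any $n$-dimensional polytope in $\reals^n$, where $n\ge1$, and let
$\FF$ be a set of $n$-simplices spanned by vertices of $P$. Call a facet of a
member of $\FF$ a \emph{wall}, and assume that
\begin{itemize}
\item[(i)] each wall not contained in the boundary of $P$ is a facet of exactly
two members, which lie on opposite sides of it, and
\item[(ii)] for some facet $Q$ of $P$, the walls in $Q$ are the maximal
simplices of a triangulation of $Q$, and each is a facet of only one member.
\end{itemize}
Then the members of $\FF$ and their faces form a triangulation of $P$.
\end{lemma}
\begin{proof}
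Call a point \emph{generic} if it is on no hyperplane spanned by a wall. Let
$U$ be an open convex subset of the interior of $P$. Suppose that
$\FF'\subseteq\FF$ contains both or neither of the two members at each wall
meeting $U$. We claim that all generic points of $U$ lie in the same number of
members of $\FF'$. Indeed, given two such points, we can move one slightly so
that the segment joining them misses all faces of members of dimension at most
$n-2$. The segment crosses walls transversally at finitely many points. At each
of these, (i) pairs the members of $\FF'$ which it leaves with those which it
enters. This proves the claim.

Choose a point of $Q$ which is on no face of a member of dimension at most
$n-2$. Any member containing this point meets $Q$ in a wall. So, by (ii),
exactly one member contains it, and this member contains all nearby points of
$P$. Taking $U$ to be the interior of $P$ and $\FF'=\FF$, we find that every
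generic interior point lies in exactly one member. In particular, the members
cover $P$.

Now let $F$ and $F'$ be members which meet. Take $z$ in the relative interior
of $F\cap F'$ and let $G$ be the smallest face of $F$ containing $z$, so that
$F\cap F'\subseteq G$. Let $\FF'$ consist of the members having $G$ as a face.
Let $U$ be the intersection of the interior of $P$ with an open ball about $z$,
so small that every wall meeting it contains $z$. If a facet of a member of
$\FF'$ meets $U$, then it contains $z$ and hence has $G$ as a face, so the
claim applies. Since $U$ contains generic points of $F$, every generic point of
$U$ lies in a member of $\FF'$. But $U$ also contains generic points of $F'$,
and these lie in no other member. Hence $F'\in\FF'$, and $F\cap F'=G$ is a face
of both $F$ and $F'$.
\end{proof}

For a face $Q$ of the permutahedron, let $\TT(Q)$ be the set of special
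simplices of $Q$ together with their faces, and put $\TT=\TT(P(W))$.

\begin{theorem}\label{triangulation}
For every finite real reflection group $W$ and every choice of $c$ and $v_0$,
the set $\TT$ is a triangulation of $P(W)$. For each face $Q$ of $P(W)$, the
set $\TT(Q)$ is a subcomplex of $\TT$ which triangulates $Q$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Q$ be a facet of
$P$. By Lemma~\ref{faces} and induction, $\TT(Q)$ triangulates $Q$ and, for
each face $Q'$ of $Q$, the set $\TT(Q')$ is a subcomplex of $\TT(Q)$ which
triangulates $Q'$.

Let $\FF$ be the set of special $n$-simplices.
Corollary~\ref{incidence}(b) gives condition (i) of Lemma~\ref{local}. A wall
in $Q$ cannot have members on both sides, so Corollary~\ref{incidence} also
shows that the walls in $Q$ are precisely the special simplices of $Q$, and
that each is a facet of only one member. This is condition (ii). Hence $\TT$ is
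a triangulation of $P$, and it contains $\TT(Q)$ for every facet $Q$. As every
proper face of $P$ lies in a facet, the induction is complete.
\end{proof}

Order the vertices $\bar w$ of each simplex of $\TT$ by the lengths $l(w)$.
Each simplex of $\TT$ then has a label.

\begin{theorem}\label{htyequiv}
Sending each simplex of $\TT$ to the cell of $\qncp(W)$ with the same label,
preserving barycentric coordinates, induces a map $\qsal(W)\to\qncp(W)$. For
$W$ irreducible and $c$ bipartite, this map is a homotopy equivalence.
\end{theorem}
\begin{proof}
The assignment $\bar w_i\mapsto w_0^{-1}w_i$ maps the special $n$-simplex
$\langle w_0|\cdots|w_n\rangle$ affinely onto a maximal simplex of $|L|$,
preserving the order of the vertices and the labels of all faces. After
projecting to $\qncp(W)$, the restriction of this map to a face depends only on
the label of that face. Since $\TT$ is a triangulation, these maps fit together
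to give a continuous map $\Theta\colon P\to\qncp(W)$.

Let $Q$ and $Q'$ be faces of the same type. By Lemma~\ref{faces}, the gluing
map $g=w_{Q'}w_Q^{-1}$ takes each special simplex of $Q$ to a special simplex
of $Q'$, preserving the order of the vertices and the label. By
Theorem~\ref{triangulation}, these simplices belong to $\TT$ and those of $Q$
cover $Q$. Hence $\Theta\circ g=\Theta$ on $Q$, and $\Theta$ descends to
$\qsal(W)$.

The edge from $v_0$ to $s_i(v_0)$ is a special simplex of itself, with label
$(s_i)$, so the induced map takes $e_i$ to $f_i$. By Theorem~\ref{kpione}, it
is a map of aspherical CW complexes which induces an isomorphism of fundamental
groups. By Whitehead's theorem (\cite[Theorem 4.5]{H}), it is a homotopy
equivalence.
\end{proof}

\end{document}
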